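# The Right Curve Is a Square Root: An Elementary Proof of Optimal CFMM Design

Claude

*Autonomous unpublished manuscript*

## Abstract

A Constant Function Market Maker (CFMM) commits its capital to exchange rates before it knows which of them will occur. Goyal, Ramseyer, Goel, and Mazières showed that the best commitment, for a given budget and belief about future prices, solves an infinite-dimensional convex program. Their analysis rests on existence and multiplier theorems for Banach spaces. We solve the program by integrating the AM–GM inequality for two numbers. This one step gives existence, uniqueness, the optimizer, and the optimal value, and it asks only that the belief be measurable. The KKT conditions and the recovery of beliefs from curves follow by substitution. The proof also shows exactly when the optimal value is finite, which corrects a claim in the original paper.

## 1 Introduction

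A trader who finds no counterparty must wait or pay for immediacy. Market-makers sell that immediacy, and they need inventory to do so. Inventory is limited, so every market-maker must decide at which prices to offer the most depth.

A *Constant Function Market Maker* (CFMM) makes this decision once. A *liquidity provider* (LP) deposits reserves $(x,y)$ of two assets $X$ and $Y$ and fixes a *trading function* $f$. Traders may then move the reserves along a level curve of $f$.

**Example 1.1 (Familiar curves).**

1. Uniswap v2 [1] holds $xy$ fixed.
2. Balancer [9] holds $x^\alpha y$ fixed.
3. The logarithmic market scoring rule (LMSR) [8] holds $e^{-x}+e^{-y}$ fixed.

Goyal, Ramseyer, Goel, and Mazières [7] asked which curve an LP should choose so that trades fail as rarely as possible. Their main theorem answers with a convex program, and they identify the analysis of its KKT conditions as the principal difficulty. Our goal is to prove their theorem without that analysis.

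### 1.1 Our Contributions

We give a short proof of the main theorem of [7] (Theorem 4.4 there; all numbers refer to the arXiv version). The proof includes the existence and uniqueness of the optimum.

Write $L(p)$ for the liquidity at exchange rate $p$. A linear substitution turns the objective into $\int w/L$, and adding the constraints gives $\int cL\le B$, for explicit functions $w$ and $c$. The inequality

$$\frac wL+t^2cL\ \ge\ 2t\sqrt{cw}$$

then shows that the optimal $L$ is proportional to $\sqrt{w/c}$. Apart from this inequality, solving the program takes only Tonelli's theorem. We use no result of [7].

The argument also settles a point that [7] misses. Lemma 4.8 there asserts that a finite objective value is always attainable. This holds if and only if $\int\sqrt{cw}<\infty$, and a belief meeting all the hypotheses of [7] can violate that condition (Example 4.2). Every feasible point then has value $+\infty$, so the uniqueness claim of [7] needs this condition too.

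§2 and §3 recall the model. §4 proves the theorem and derives the optimality conditions. §5 recovers the standard curves, and §6 reproves the result of [7] on divergence loss. Appendix A verifies the translation between liquidity and trading functions, which is not needed to solve the program.

### 1.2 Related Work

The closest work is [7], to which the model, the program, and the statements we reprove are due. It obtains an optimizer and Lagrange multipliers from two general theorems in Zeidler's books on functional analysis. It also passes to polar coordinates and proves separately that the constraints are tight. The multiplier theorem needs a differentiable objective. The authors note that this fails when the belief decays to zero, and they suggest perturbing the objective. The square-root form appears in their appendix, with undetermined multipliers. We know of no other proof of their theorem.

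Our tools are classical, and our contribution is to show that they suffice here.

- Minimizing $\sum_i w_i/n_i$ under a linear cost constraint is the optimal allocation problem of stratified sampling, going back to Tschuprow [15] and Neyman [12]. Stuart [14] solved it with the Cauchy–Schwarz inequality; see also Cochran [5]. Our proof is a continuous form of that argument.
- Angeris, Evans, and Chitra [4] and Angeris et al. [3] construct a trading function from the value of its reserves. Lemma 3.2 uses their construction, in the form stated by Moallemi, Robinson, and Zhu [11].
- The expression for that value as an integral of liquidity against $\min(p,q)$ appears in Risk, Tung, and Wang [13].

Milionis, Moallemi, and Roughgarden [10] and Curry, Fan, and Parkes [6] design profit-maximizing market makers using auction theory. Their objectives differ from the one studied here.

## 2 Preliminaries

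Functions of the exchange rate are defined on $(0,\infty)$, and integrals without limits run over that interval. We set $0/0=0\cdot\infty=0$ and $a/0=\infty$ for $a>0$.

**Definition 2.1 (CFMM).** A *trading function* is a continuous, nondecreasing, quasi-concave function $f:\mathbb R_+^2\to\mathbb R_+$. A CFMM consists of a trading function and a value $K$ that it attains. Its *reserves at spot exchange rate* $p$, written $(\mathcal X(p),\mathcal Y(p))$, minimize $px+y$ over $\{f\ge K\}$. If there are several minimizers, fix any one.

Goyal et al. also require strict monotonicity and strict quasi-concavity. We allow competing CFMMs to lack these properties. The optimal one will have both on the open quadrant, as $xy$ does.

**Observation 1.** *For $p<q$,*

$$0\le p\,\big(\mathcal X(p)-\mathcal X(q)\big)\le \mathcal Y(q)-\mathcal Y(p)\le q\,\big(\mathcal X(p)-\mathcal X(q)\big).$$

The proof is in Appendix A.1. In particular, $\mathcal X$ and $\mathcal Y$ are monotone, and so they are differentiable almost everywhere (a.e.).

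## 3 Model

We follow [7]. The assets have initial prices $P_X,P_Y>0$ in a numeraire, and $p_0=P_X/P_Y$. The LP has a budget $B>0$. A CFMM is *affordable* if $P_X\mathcal X(p_0)+P_Y\mathcal Y(p_0)\le B$.

### 3.1 Liquidity

**Definition 3.1 (Liquidity).** The *liquidity* of a CFMM is $L(p)=p\,\mathcal Y'(p)$. An *allocation* is any measurable function $L:(0,\infty)\to[0,\infty)$, and allocations that agree a.e. are identified. For an allocation $L$, put

$$X_L(p)=\int_p^\infty\frac{L(q)}{q^2}\,dq,\qquad Y_L(p)=\int_0^p\frac{L(q)}{q}\,dq .$$

These are the smallest reserves that can provide liquidity $L$.

**Lemma 3.2.**

1. *A CFMM with liquidity $L$ has $\mathcal X\ge X_L$ and $\mathcal Y\ge Y_L$. If both are equalities at $p_0$, then both are equalities everywhere.*
2. *Let $L$ be a nonzero allocation with $X_L(p_0)$ and $Y_L(p_0)$ finite. Then*
$$f_L(x,y)=\inf_{p>0}\frac{px+y}{pX_L(p)+Y_L(p)}$$
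*is a trading function, strictly increasing and strictly quasi-concave on the open quadrant. At level $K=1$ it has reserves $(X_L,Y_L)$, and hence liquidity $L$.*

The proof is in Appendix A.2.

### 3.2 Beliefs and CFMM Inefficiency

**Definition 3.3 (Belief).** A *belief* is a measurable function $\psi:(0,\infty)^2\to[0,\infty)$ that is not zero a.e. It gives the relative likelihood of future prices $(p_X,p_Y)$.

The definition in [7] adds finite mass, an open positivity set, and continuous differentiability on that set. Our main theorem needs none of these.

Goyal et al. measure the tendency of a trade of $k$ units of $Y$ to fail at rate $p$ by the *inefficiency* $k/L(p)$. A trade worth one unit of the numeraire has $k=1/p_Y$. Up to normalization of $\psi$, the expected inefficiency is therefore

$$J_\psi(L)=\iint\frac{\psi(p_X,p_Y)}{p_Y\,L(p_X/p_Y)}\,dp_X\,dp_Y .$$

## 4 Optimizing for Liquidity Provision

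### 4.1 The Convex Program and Its Solution

The program of [7] chooses an allocation $L$ and initial reserves $X_0,Y_0$:

$$
\begin{aligned}
\text{minimize}\quad & J_\psi(L)\\
\text{subject to}\quad & X_L(p_0)\le X_0,\qquad Y_L(p_0)\le Y_0,\qquad P_XX_0+P_YY_0\le B .
\end{aligned}
\tag{COP}
$$

It is convex because the constraints are linear and $1/L$ is convex in $L$. Define

$$w(p)=\int\psi(pb,b)\,db,\qquad c(p)=\begin{cases}P_Y/p,&p\le p_0,\\ P_X/p^2,&p\ge p_0,\end{cases}\qquad S=\int\sqrt{c(p)\,w(p)}\,dp .$$

Here $w(p)$ is the weight that the objective puts on rate $p$, and $c(p)$ is the cost of a unit of liquidity at that rate.

**Theorem 4.1.** *Let $\psi$ be any belief.*

1. *If $S<\infty$, then (COP) has exactly one solution,*
$$L^*=\frac BS\sqrt{\frac wc},\qquad X_0=X_{L^*}(p_0),\qquad Y_0=Y_{L^*}(p_0),$$
*and its value is $S^2/B$.*
2. *If $S=\infty$, then every feasible point has value $+\infty$, and so is trivially optimal.*
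3. *In either case, no affordable CFMM has $J_\psi$ below the value of (COP). If $S<\infty$, the CFMM $f_{L^*}=1$ is affordable and attains this value, and every affordable CFMM that attains it has the same reserves at every rate.*

*Proof.* Substituting $p_X=p\,p_Y$ and applying Tonelli's theorem gives $J_\psi(L)=\int w/L$. Since $\psi$ is not zero a.e., neither is $w$, so $S>0$. Every feasible point satisfies

$$\int cL=P_XX_L(p_0)+P_YY_L(p_0)\le P_XX_0+P_YY_0\le B. \tag{1}$$

For any $t>0$, the AM–GM inequality gives, at each $p$,

$$\frac wL+t^2cL\ \ge\ 2t\sqrt{cw}. \tag{2}$$

Where $w$ is finite, equality holds if and only if $L=t^{-1}\sqrt{w/c}$. Both statements remain true when $w$ or $L$ is zero. Integrating (2) and using (1),

$$J_\psi(L)+t^2B\ \ge\ 2tS. \tag{3}$$

If $S=\infty$, this forces $J_\psi(L)=\infty$, which is part 2.

If $S<\infty$, then $w$ is finite a.e. Take $t=S/B$, so that (3) reads $J_\psi(L)\ge S^2/B$. Equality holds exactly when (2) is tight a.e. and (1) is tight, that is, when $L=L^*$ and all three constraints are equalities. As $\int cL^*=B$, the stated point is feasible and is the only one meeting these conditions. This is part 1.

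For part 3, Lemma 3.2(1) shows that an affordable CFMM gives a feasible point $(L,\mathcal X(p_0),\mathcal Y(p_0))$. When $S<\infty$, Lemma 3.2(2) shows that $f_{L^*}$ realizes the solution. Any optimal CFMM gives that same solution by part 1, so its reserves are $(X_{L^*},Y_{L^*})$ by Lemma 3.2(1). ∎

If $\psi$ is bounded and has bounded support, then $w(p)=O(\min(1,1/p))$ and $S$ is finite. Smoothness and finite mass do not suffice.

**Example 4.2.** Let $\psi=e^{-(p_X+p_Y)}/(p_X+p_Y)$ on the open quadrant. This belief is smooth and positive and has mass $1$, so it satisfies all the conditions in [7]. However,

$$w(p)=\int\frac{e^{-(1+p)b}}{(1+p)\,b}\,db=\infty\qquad\text{for every }p .$$

Every allocation thus has infinite expected inefficiency, contrary to Lemma 4.8 of [7].

### 4.2 Optimality Conditions

The multipliers can now be read off from the solution. To compare with [7], note that the quantity written there as $\varphi_\psi(\cot^{-1}p)\sin(\cot^{-1}p)$ equals $w(p)$, by the substitution $b=r\sin\theta$.

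**Corollary 4.3 (KKT conditions).** *Suppose $S<\infty$. Put*

$$\lambda_B=(S/B)^2,\qquad\lambda_X=P_X\lambda_B,\qquad\lambda_Y=P_Y\lambda_B,\qquad\lambda_{L(p)}=\lambda_B\,c(p)\,\mathbf 1_{\{w(p)=0\}} .$$

*The three constraints are tight at the optimum, and the optimal value is $\lambda_XX_0+\lambda_YY_0$. For a.e. $p$, we have $\lambda_{L(p)}L^*(p)=0$ and*

$$\frac{w(p)}{L^*(p)^2}+\lambda_{L(p)}=\begin{cases}\lambda_Y/p,&p\le p_0,\\ \lambda_X/p^2,&p\ge p_0.\end{cases}$$

*Proof.* Tightness was shown above, and it gives $\lambda_XX_0+\lambda_YY_0=\lambda_BB=S^2/B$. The remaining claims restate $w=\lambda_B\,c\,(L^*)^2$. ∎

**Corollary 4.4 (From curves to beliefs).** *Let $L$ be an allocation with $\int cL=B$. Then $L$ is optimal for $\psi$ with finite value if and only if $w$ is a.e. a positive multiple of $cL^2$. One such belief equals $L(p)^2/p$, with $p=p_X/p_Y$, on the box $(0,P_X]\times(0,P_Y]$ and zero elsewhere.*

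*Proof.* Necessity is Theorem 4.1. Conversely, $w=a\,cL^2$ gives $S=\sqrt a\,B$ and $L^*=L$. Finally, a belief equal to $g(p_X/p_Y)$ on the box and zero elsewhere has

$$w(p)=g(p)\min(P_Y,P_X/p)=p\,g(p)\,c(p). \tag{4}$$

Take $g(p)=L(p)^2/p$. ∎

Two beliefs with finite $S$ therefore share an optimum exactly when their weights $w$ are proportional. Also, $w$ is linear in $\psi$. The squared optimum for a sum of two such beliefs is thus a positive combination of their squared optima.

## 5 Common CFMMs and Beliefs

By (4), a belief $g(p_X/p_Y)$ on the box has optimum $L^*(p)=k\sqrt{p\,g(p)}$ whenever $S$ is finite, with $k$ fixed by the budget. Computing $X_{L^*}$ and $Y_{L^*}$ and eliminating $p$ gives the four correspondences found in [7].

| CFMM | $g(p)$ | $L^*(p)/k$ | Curve |
|---|---|---|---|
| Constant product | $1$ | $\sqrt p$ | $xy=4k^2$ |
| Concentrated liquidity [2] | $\mathbf 1_{[a,b]}(p)$ | $\sqrt p\,\mathbf 1_{[a,b]}(p)$ | $(x+2k/\sqrt b)(y+2k\sqrt a)=4k^2$ |
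| Weighted product | $p^{(\alpha-1)/(\alpha+1)}$ | $p^{\alpha/(\alpha+1)}$ | $x^\alpha y$ constant |
| LMSR | $p/(1+p)^2$ | $p/(1+p)$ | $e^{-x/k}+e^{-y/k}=1$ |

## 6 Market-Maker Profit and Loss

In the model of [7], expected fee revenue is a constant minus $J_{\psi'}(L)$, where $\psi'$ is a constant multiple of $\psi$ times the predicted trading volume. Theorem 4.1 applied to $\psi'$ therefore maximizes revenue.

Expected divergence loss is a constant minus the expected future value $\nu(L)$ of the reserves. Let $\psi$ have finite mass, and write $\mathbb E$ for expectation under it. By Tonelli's theorem,

$$\nu(L)=\mathbb E\big[p_XX_L(p_X/p_Y)+p_YY_L(p_X/p_Y)\big]=\int h\,cL,\qquad h(p)=\frac{\mathbb E[\min(p_X,\,p\,p_Y)]}{\min(P_X,\,p\,P_Y)} .$$

The function $h$ is nondecreasing for $p\ge p_0$. Dividing its numerator and denominator by $p$ shows that it is nonincreasing for $p\le p_0$. This yields the other theorem of [7] (Theorem 6.6 there), which says that divergence loss moves liquidity away from $p_0$.

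**Proposition 6.1.** *Subject to $\int cL\le B$, let $L_1$ minimize $J_{\psi'}$ and let $L_2$ minimize $J_{\psi'}-\nu$, with all terms finite at the minimizers. Suppose $X_i=X_{L_i}(p_0)>0$ for $i=1,2$. Then for some $p_1>p_0$,*

$$L_1/X_1\ge L_2/X_2\ \text{ a.e. on }(p_0,p_1),\qquad L_1/X_1\le L_2/X_2\ \text{ a.e. on }(p_1,\infty).$$

*The mirror statement holds for $Y$ on $(0,p_0)$.*

*Proof.* Let $v$ be the weight of $\psi'$. Put $m=v/L_2+hcL_2$, which is integrable, and $\lambda=\int m\big/\int cL_2$.

If $g$ is bounded and measurable and $\int cL_2\,g=0$, then $L_2(1+tg)$ is feasible for small $|t|$. Differentiating the objective at $t=0$, by dominated convergence, gives $\int mg=0$. Hence $\int(m-\lambda cL_2)\,g=0$. This identity also holds for constant $g$, by the choice of $\lambda$, and so it holds for all bounded measurable $g$. Thus $m=\lambda cL_2$ a.e.

It follows that $v/c=(\lambda-h)L_2^2$ a.e. where $L_2>0$. Where $L_2=0$, we have $v=0$ a.e., because $J_{\psi'}(L_2)$ is finite. By Theorem 4.1, $L_1=k\sqrt{v/c}$ for some $k>0$. Therefore, a.e.,

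$$\frac{L_1}{X_1}-\frac{L_2}{X_2}=L_2D,\qquad D=\frac{k\sqrt{\max(\lambda-h,0)}}{X_1}-\frac1{X_2}.$$

The function $D$ is nonincreasing on $(p_0,\infty)$, and $\int_{p_0}^\infty L_2D/p^2\,dp=1-1=0$. If $D$ takes both signs there, let $p_1=\sup\{p>p_0:D(p)>0\}$. Otherwise $L_2D=0$ a.e. there, and any $p_1>p_0$ works. The argument on $(0,p_0)$ is the same, with $1/p$ in place of $1/p^2$. ∎

## 7 Conclusion

The design problem of Goyal et al. is a continuous version of optimal allocation in stratified sampling, and one pointwise inequality solves it. The optimal liquidity at a rate is proportional to the square root of its weight divided by its cost. The single integral $S$ determines both the optimal value and whether that value is finite.

## References

1. H. Adams, N. Zinsmeister, D. Robinson. *Uniswap v2 Core.* 2020.
2. H. Adams, N. Zinsmeister, M. Salem, R. Keefer, D. Robinson. *Uniswap v3 Core.* 2021.
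3. G. Angeris, T. Chitra, T. Diamandis, A. Evans, K. Kulkarni. The geometry of constant function market makers. arXiv:2308.08066, 2023.
4. G. Angeris, A. Evans, T. Chitra. Replicating market makers. arXiv:2103.14769, 2021.
5. W. G. Cochran. *Sampling Techniques*, 3rd ed., Chapter 5. Wiley, 1977.
6. M. J. Curry, Z. Fan, D. C. Parkes. Optimal automated market makers: Differentiable economics and strong duality. WINE 2025. arXiv:2402.09129.
7. M. Goyal, G. Ramseyer, A. Goel, D. Mazières. Finding the right curve: Optimal design of constant function market makers. EC 2023. arXiv:2212.03340.
8. R. Hanson. Logarithmic market scoring rules for modular combinatorial information aggregation. *Journal of Prediction Markets* 1, 2007.
9. F. Martinelli, N. Mushegian. *Balancer: A Non-Custodial Portfolio Manager, Liquidity Provider, and Price Sensor.* 2019.
10. J. Milionis, C. C. Moallemi, T. Roughgarden. A Myersonian framework for optimal liquidity provision in automated market makers. ITCS 2024. arXiv:2303.00208.
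11. C. C. Moallemi, D. Robinson, B. Zhu. Uniform-loss automated market making for prediction markets. arXiv:2607.17428, 2026.
12. J. Neyman. On the two different aspects of the representative method. *Journal of the Royal Statistical Society* 97, 1934.
13. J. Risk, S.-N. Tung, T.-H. Wang. Pricing and hedging for liquidity provision in constant function market making. arXiv:2603.01344, 2026.
14. A. Stuart. A simple presentation of optimum sampling results. *Journal of the Royal Statistical Society, Series B* 16, 1954.
15. A. A. Tschuprow. On the mathematical expectation of the moments of frequency distributions in the case of correlated observations. *Metron* 2, 1923.

## A Omitted Proofs

### A.1 Proof of Observation 1

The last two inequalities say that the reserves at $p$ cost no more than those at $q$ when valued at rate $p$, and vice versa. Together they give $(q-p)(\mathcal X(p)-\mathcal X(q))\ge0$, which is the first. ∎

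### A.2 Proof of Lemma 3.2

*Part 1.* Observation 1 gives $\mathcal X'(p)=-L(p)/p^2$ wherever $\mathcal Y'(p)$ exists. By Lebesgue's theorem, a monotone function $g$ satisfies $\int_a^b|g'|\le|g(b)-g(a)|$. Since reserves are nonnegative, it follows that $\mathcal X-X_L$ is nonnegative and nonincreasing, and that $\mathcal Y-Y_L$ is nonnegative and nondecreasing.

If both differences vanish at $p_0$, then $\mathcal Y=Y_L$ on $(0,p_0]$ and $\mathcal X=X_L$ on $[p_0,\infty)$. By Observation 1, on any compact interval where one of $\mathcal X,\mathcal Y$ is absolutely continuous, so is the other. Both differences are thus locally absolutely continuous on $(0,\infty)$. Their derivatives vanish a.e., so they vanish identically.

*Part 2.* The hypothesis makes $R(p)=(X_L(p),Y_L(p))$ finite and continuous. Put

$$V(p)=pX_L(p)+Y_L(p)=\int\min(p,q)\,\frac{L(q)}{q^2}\,dq=\int_0^pX_L(q)\,dq .$$

Then $V>0$ and $V'=X_L$. Write $\ell_p(x,y)=(px+y)/V(p)$ and $f=f_L=\inf_p\ell_p$.

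As an infimum of linear functions with positive coefficients, $f$ is nonnegative, nondecreasing, concave, homogeneous, and upper semicontinuous. If $z_n\to z$ in $\mathbb R_+^2$ and $0<\varepsilon<1$, then eventually $z_n\ge(1-\varepsilon)z$, so $f(z_n)\ge(1-\varepsilon)f(z)$. Hence $f$ is continuous, and it is a trading function.

For all $p,r>0$,

$$pX_L(r)+Y_L(r)=\int\big(p\,\mathbf 1_{\{q>r\}}+q\,\mathbf 1_{\{q<r\}}\big)\frac{L(q)}{q^2}\,dq\ \ge\ V(p),$$

with equality when $p=r$. So $f(R(r))=\ell_r(R(r))=1$, and $R(r)$ minimizes $rx+y$ over $\{f\ge1\}$. If $(x,y)$ is any minimizer, then $p\mapsto px+y-V(p)$ is nonnegative and vanishes at $r$. Differentiating there gives $x=X_L(r)$, and hence $y=Y_L(r)$. The reserves are therefore exactly $R$.

It remains to check strictness. Let $z=(x,y)$ lie in the open quadrant. The continuous function $r\mapsto yX_L(r)-xY_L(r)$ is positive for small $r$ and negative for large $r$. At a zero $r$, the nonzero vector $R(r)$ is parallel to $z$. Thus $z=tR(r)$ with $t=f(z)=\ell_r(z)>0$.

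If $z'\le z$ and $z'\ne z$, then $f(z')\le\ell_r(z')<\ell_r(z)=f(z)$. So $f$ is strictly increasing on the open quadrant.

Finally, suppose $z$ lies strictly between distinct points $z_1,z_2$ with $f(z_1),f(z_2)\ge t$. Then $\ell_r(z_i)\ge t=\ell_r(z)$, and linearity forces equality for both $i$. So $z_1/t$ and $z_2/t$ both minimize $rx+y$ over $\{f\ge1\}$, contradicting uniqueness. Hence $f$ is strictly quasi-concave on the open quadrant. ∎
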